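# Exact path sampling of recurrent neural networks at optimal cost

Claude

*Autonomous unpublished manuscript*

## Abstract

A recurrent neural network trained on a physical time series can be corrected with prior knowledge by reweighting its trajectories according to Maximum Caliber. The path sampling LSTM method of Tsai et al. does this by selecting from a pool of generated trajectories, which may have to be exponentially large in the trajectory length $T$. We give an algorithm that samples the reweighted ensemble exactly, without retraining or a learned value function. It accepts any constraint that a finite-state counter can track, and its cost bound does not depend on the strength of the constraint. For a network with $N$ output states whose memory fades as $\rho^k$, one trajectory takes $O(T^{2\theta})$ network evaluations on average, where $\theta=\ln N/\ln(N/\rho^2)$. For every $0<\rho<1$ this improves on both the quadratic cost of guided particle samplers and the cost of Markov truncation. We prove a matching lower bound, which holds even for approximate samplers. For general memory profiles, polynomial cost is possible if and only if the summed memory grows at most logarithmically in $T$.

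## I. Introduction

Recurrent neural networks (RNNs), and long short-term memory (LSTM) networks in particular [1], can learn the path probabilities of a molecular time series and then generate new trajectories cheaply [2]. They inherit the defects of their training data, such as an incorrect balance between two conformations or an incorrect transition rate. Maximum Caliber (MaxCal) prescribes the smallest change to the path ensemble that removes a known defect of this kind [3].

Tsai et al. [4] turned this prescription into a method called ps-LSTM. They generate a pool of trajectories, select from it with MaxCal weights, and train a second network on the selection. They demonstrated the method on a Markov model, a peptide and an open quantum system. It has no accuracy guarantee, however, and the desired trajectories are typically exponentially rare in the original ensemble. Later samplers with guarantees need either a finite-state model or advance knowledge of how promising each partial trajectory is. We review them in Sec. II.2.

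In this work we show that a bound on the memory of the network is enough. We keep separate populations of partial trajectories for each state of the constraint, and merge trajectories only when their recent histories agree. Most network outputs are read from a table, and occasional random evaluations remove the resulting bias. A final rejection step makes the samples exact.

Our main result, Theorem 1, determines up to a constant factor how many network evaluations are needed when memory fades exponentially. The number is always subquadratic in $T$, and it is sublinear when $N\rho^2<1$. Theorem 2 locates the boundary between polynomial and superpolynomial cost for slower decay. All results are analytical.

## II. Theory

### II.1 Recurrent neural networks and their memory

We consider a network that emits a time series over $N\ge2$ states, such as the bins of an order parameter. After reading a word $u$, it assigns probability $p(x|u)>0$ to the next state $x$. A path $\Gamma=x_1\ldots x_T$ has probability
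$$P_\Gamma=\prod_{t=1}^T p(x_t|x_1\ldots x_{t-1}).$$
We write $u_{[k]}$ for the last $k$ symbols of $u$, or for all of $u$ if it is shorter.

A *memory profile* is a known sequence of finite numbers $v_0\ge v_1\ge\cdots\ge0$ such that
$$|\ln p(x|u)-\ln p(x|u')|\le v_k \tag{1}$$
whenever $u$ and $u'$ both have length at least $k$ and end in the same $k$ symbols. Its tail sums are $\tau_k=\sum_{j=k}^{T-1}v_j$.

For example, suppose that the recurrent cell contracts distances between hidden states by a factor $\rho$, on an invariant set of diameter $D_h$ that contains the initial state. If each logit is $L$-Lipschitz in the hidden state, then Eq. (1) holds with $v_k=2LD_h\rho^k$. Contraction of a fixed iterate of the cell also gives exponential decay, and Miller and Hardt [5] give conditions on LSTM weights that ensure this. Equation (1) does not require the generated dynamics to relax quickly. A Markov chain with arbitrarily high barriers has $v_k=0$ for all $k\ge1$.

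To impose averages of observables $s_i$, MaxCal multiplies $P_\Gamma$ by $\exp[-\sum_i\lambda_is_i(\Gamma)]$. We allow any weight of the form
$$G(\Gamma)=\prod_{t=1}^T g_t(q_{t-1},x_t),\qquad q_t=f_t(q_{t-1},x_t). \tag{2}$$
Here $g_t\ge0$ and $f_t$ are known functions, and the *counter* $q_t$ starts from a fixed value and takes at most $M$ values at each time. Zero weights are allowed, so hard constraints are included. Our goal is to sample
$$Q_\Gamma=P_\Gamma G(\Gamma)/Z,\qquad Z=\sum_\Gamma P_\Gamma G(\Gamma)>0. \tag{3}$$

An algorithm learns about the network only through *evaluations*, each of which returns $p(\cdot|u)$ for one chosen word $u$. An evaluation takes $|u|$ *cell updates* from the initial hidden state, or one update if the hidden state of the preceding word was stored. We assume exact real arithmetic and random numbers.

The *value* $V(u)$ of a partial path is the expectation under $P$, given $u$, of the factors of $G$ still to come. Thus $V(\emptyset)=Z$, $V(\Gamma)=1$, and for $|u|=t$,
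$$V(u)=\sum_x p(x|u)\,g_{t+1}(q(u),x)\,V(ux). \tag{4}$$
We never compute $V$. We use only the bound
$$V(u)\le e^{\tau_k}V(u'), \tag{5}$$
valid when $u$ and $u'$ have the same length, the same counter and $u_{[k]}=u'_{[k]}$. To see this, append the same continuation to both words. It collects the same factors of $G$, and by Eq. (1) its log probabilities differ by at most $v_k+v_{k+1}+\cdots$. This is the familiar bounded distortion estimate [6]. It holds however strong the constraint is.

### II.2 Previous approaches to constrained sampling and their limitations

One approach is to change the weights of the network, as in ps-LSTM or the recent calibration method of Smith et al. [7]. The result then depends on the capacity of the network and the success of training, and is not an exact sample from Eq. (3).

A second approach is dynamic programming, which gives guarantees for finite-order and hidden Markov models [8–10]. For general autoregressive models, Pachet and Roy [11] showed that computing the constrained normalization is #P-hard even for simple constraints. One can replace an RNN by a Markov model of order $R$. If $v_k\propto\rho^k$, bounding the error in $\ln P_\Gamma$ by a constant in this way requires $T\rho^R=O(1)$. The table of contexts then has size of order
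$$T^{\theta_0},\qquad \theta_0=\frac{\ln N}{\ln(1/\rho)}, \tag{6}$$
and this exponent diverges as $\rho\to1$.

A third approach assumes access to a constant-factor approximation of $V$. Backtracking and sequential Monte Carlo then sample approximately with about $T^2$ queries [12–15]. Golowich, Moitra and Rohatgi [16] proved that this is optimal up to logarithms in that setting. They also obtained fewer queries for small known model classes, still assuming an approximation of $V$. The closest exact method is that of Lee, Doucet and Łatuszyński [17]. It takes $O(T^2)$ expected time under regularity assumptions, and requires a known lower bound on the probability of reaching an artificial atom. For a general constraint of the form (2), neither an approximation of $V$ nor such a bound is supplied.

### II.3 Our approach: Exact path sampling with merged histories

Our construction uses several established ideas. Resampling within bins comes from weighted ensemble simulation [18] and stratified tree sampling [19], and grouping by constraint state is used in constrained beam search [20]. The guided pass below is a form of conditional sequential Monte Carlo [21,22]. Unbiased random weights [23], randomized telescoping sums [24] and decomposition by memory length [25] enter the estimate of the network output. Balancing a table against random corrections follows Bakhvalov's method for integration [26]. The contribution here is a combination that is exact and attains the optimal cost, together with the matching lower bound.

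#### II.3.1 Estimating the network output

The algorithm has two modes. In *direct mode* it evaluates the network on every partial path that it keeps.

In *table mode* we fix a window length $R$ and define
$$\underline p_j(x|u)=e^{-\tau_j}p(x|u_{[j]}).$$
Equation (1) gives $1\le\underline p_{j+1}/\underline p_j\le e^{2v_j}$, and $\underline p_T=p$. We tabulate $\underline p=\underline p_R$ once, using fewer than $2N^R$ evaluations.

A *probe* at $u$ draws $J\in\{R,\ldots,T-1\}$ with probability $v_J/\tau_R$, makes two evaluations, and returns
$$\hat D(x)=\frac{\tau_R}{v_J}\left[\underline p_{J+1}(x|u)-\underline p_J(x|u)\right]$$
for all $x$. Its expectation telescopes. Also, the bracket is at most $2v_Jp\le2v_Je^{2\tau_R}\underline p$. Hence
$$\mathbb E\hat D=p-\underline p,\qquad 0\le\hat D\le\eta\,\underline p,\qquad \eta=2\tau_Re^{2\tau_R}. \tag{7}$$
If $\tau_R=0$, the table is exact and no probes are made.

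#### II.3.2 One pass

A *particle* is a partial path $u_i$ with a positive weight $w_i$. Choose integers $r\ge\ell\ge0$. Particles with the same counter and the same last $\ell$ symbols form a *class*. Within a class, particles with the same last $r$ symbols form a *group*. Set
$$K=e^{\tau_\ell},\qquad m=2KT\eta^2,\qquad n=\max\{1,\;m,\;2KT\min(1,\tau_r)\}, \tag{8}$$
with $\eta=m=0$ in direct mode.

A *pass* starts with the empty word at weight 1 and repeats the following steps for $t=0,\ldots,T-1$.

1. **Merge.** Consider a group of total weight $W_c$ in a class of total weight $W_a$. Replace it by $n_c=\lceil nW_c/W_a\rceil$ independent draws from the group, made in proportion to weight. Give each draw weight $W_c/n_c$.

2. **Grow.** Replace each particle by its $N$ children $u_ix$, with weights $w_i\hat p_i(x)g_{t+1}(q(u_i),x)$, and discard children of weight zero. In direct mode, $\hat p_i=p(\cdot|u_i)$. In table mode, probe each particle independently with probability $\pi_i=mw_i/W_a$. Set $\hat p_i=\underline p+\hat D/\pi_i$ if it is probed, and $\hat p_i=\underline p$ otherwise.

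The pass returns the total final weight $W$ and one path $\hat\Gamma$ drawn in proportion to weight.

Merging preserves class weights and leaves $w_i\le W_a/n$, so $\pi_i\le1$. It leaves at most
$$M(N^\ell n+N^r) \tag{9}$$
particles. In both modes $\mathbb E\hat p_i=p(\cdot|u_i)$. In table mode the expected number of probes is $m$ per class and time step.

#### II.3.3 The guided pass

For a path $\Gamma$ with $Q_\Gamma>0$, a *guided pass* carries one tagged particle along $\Gamma$. It differs from an ordinary pass in two ways.

- In merging, one uniformly chosen draw in the tagged group is forced to select the tagged particle, and inherits the tag.
- In growth, the law of the tagged particle's random choices is multiplied by $\hat p_i(x)/p(x|u_i)$, where $x=x_{t+1}$. The child $u_ix$ inherits the tag.

We denote the total final weight by $W_\Gamma$.

The second rule has no effect in direct mode. In table mode it can be implemented without knowing $p(x|u_i)$, by repeating the following trial. With probability $1/(1+\eta)$, stop and use the ordinary law. Otherwise make a probe. With probability $\hat D(x)/[\eta\,\underline p(x|u_i)]$, stop and treat the particle as probed with this result.

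The two ways of stopping have weights proportional to $\underline p(x|u_i)$ and $\Pr(J)\hat D(x)$. These are the two terms of the required law. The expected number of additional probes is at most $\eta$.

**Lemma 1.** For every path with $Q_\Gamma>0$ and every function $\phi\ge0$,
$$\mathbb E\left[W\,\mathbf 1\{\hat\Gamma=\Gamma\}\,\phi(W)\right]=ZQ_\Gamma\,\mathbb E\,\phi(W_\Gamma). \tag{10}$$
In particular, $\mathbb EW=Z$.

*Proof.* At any stage, give a pair consisting of a history of the pass and a current particle $i$ the mass
$$\Pr(\text{history})\,w_i\,\mathbf 1\{u_i=x_1\ldots x_t\}.$$
We claim that this measure equals the law of the history and tag in the guided pass, multiplied by the first $t$ factors of $P_\Gamma G(\Gamma)$. The claim holds initially.

In merging, a given draw selects particle $i$ with probability $w_i/W_c$ and receives weight $W_c/n_c$. The product is $w_i/n_c$, and the other draws keep their law. This is the first guided rule.

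In growth, the mass is multiplied by $\hat p_ig=(pg)(\hat p_i/p)$. The first factor extends the path weight, and the second is the second guided rule.

The claim therefore holds at time $T$. The left side of Eq. (10) equals $\mathbb E[\phi(W)\sum_iw_i\mathbf 1\{u_i=\Gamma\}]$, which proves the identity. Taking $\phi=1$ and summing over $\Gamma$ gives $\mathbb EW=Z$. ∎

**Lemma 2.** The weight $W$ is always positive. Moreover,
$$\mathbb E[1/W]\le e/Z,\qquad \mathbb EW_\Gamma\le eZ\quad\text{for every }\Gamma\text{ with }Q_\Gamma>0. \tag{11}$$

*Proof.* Follow the quantity $Y=\sum_iw_iV(u_i)$, which starts at $Z$ and ends at the total final weight. Condition on the current particles, and let $Y'$ be its value after one step. In an ordinary pass $\mathbb EY'=Y$, using Eq. (4) for growth. We show that every step satisfies
$$\mathbb E[Y/Y']\le1+\frac1{2T},\qquad \mathbb E_{\rm guided}[Y'/Y]\le1+\frac1{2T}. \tag{12}$$

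*Merging.* Let $V_a$ be the largest value among the particles of a class before merging. By Eq. (5), all its particles have value at least $V_a/K$. Thus $Y'\ge W_aV_a/K$ for every class and every outcome, and in particular $Y'>0$.

Within a group, values differ by at most $V_a(1-e^{-\tau_r})\le V_a\min(1,\tau_r)$. Each draw has weight at most $W_a/n$. Changing one draw therefore multiplies $Y'$ by at most
$$1+\frac{K\min(1,\tau_r)}n\le1+\frac1{2T}.$$
Forcing one draw is such a change, which proves the guided inequality.

For the other inequality, write $Y'=\sum_jX_j$ as a sum over the independent draws. Let $X_j^*$ be an independent copy of $X_j$, and let $Y^{(j)}$ be the sum with $X_j$ replaced by $X_j^*$. Then
$$\mathbb E\frac Y{Y'}=\sum_j\mathbb E\frac{X_j^*}{Y'}
\le\Big(1+\frac1{2T}\Big)\sum_j\mathbb E\frac{X_j^*}{Y^{(j)}}.$$
By exchangeability, the last sum equals $\sum_j\mathbb E[X_j/Y']=1$.

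*Growth.* If $\eta=0$, then $Y'=Y$. Otherwise write $Y'=X_0+\sum_iX_i$, where $X_0$ is the deterministic contribution of the table and $X_i$ is the contribution of probing particle $i$. The $X_i$ are independent. Equations (4), (5) and (7) give
$$X_0\ge\frac Y{1+\eta},\qquad
0\le X_i\le\frac{w_i}{\pi_i}\eta V(u_i)=\frac{\eta W_aV(u_i)}m\le\frac{K\eta}mY.$$
In particular $Y'>0$. Since $\sum_i\mathbb EX_i=Y-X_0\le\eta Y/(1+\eta)$,
$$\operatorname{Var}Y'\le\sum_i\mathbb EX_i^2\le\frac{K\eta^2Y^2}{m(1+\eta)}.$$
Consequently
$$\mathbb E\frac Y{Y'}=1+\mathbb E\frac{(Y'-Y)^2}{YY'}\le1+\frac{K\eta^2}m=1+\frac1{2T}.$$

In the guided step only the law of the tagged term changes. With all probabilities evaluated at the next symbol of $\Gamma$, its mean becomes
$$\frac{\mathbb E[X_i\hat p_i]}p
=\frac{\underline p}p\,\mathbb EX_i+\frac{\mathbb E[X_i(\hat p_i-\underline p)]}p
\le\mathbb EX_i+\frac{K\eta^2}mY.$$
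This completes the proof of Eq. (12). There are $2T$ steps, and $(1+1/(2T))^{2T}\le e$. ∎

#### II.3.4 From passes to exact samples

A single pass is biased. We remove the bias with random coins whose probabilities we can realize without computing them. We use one external result, Huber's linear Bernoulli factory [27]:

> Given known constants $A>1$ and $0<\epsilon<1$, and a coin of unknown bias $z$ with $Az\le1-\epsilon$, one can produce a coin of bias exactly $Az$ using at most $9.5A/\epsilon$ flips on average.

**Lemma 3.** An exact sample from $Q$ can be generated with an expected number of ordinary and guided passes bounded by a universal constant. No bound on $Z$ is needed.

*Proof.* For $b>0$ and a path $\Gamma$, define
$$\alpha=\mathbb E\frac b{b+W_\Gamma},\qquad \beta=\mathbb E\frac b{b+W}.$$
A coin of either bias costs one pass. Jensen's inequality and Lemma 2 give $\alpha\ge b/(b+eZ)$ and $\beta\le\min(1,eb/Z)$. Hence, for every $b$ and $\Gamma$,
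$$\beta/\alpha\le\beta+eZ\beta/b\le1+e^2<9. \tag{13}$$

We first build a coin of bias $\beta/(19\alpha)$. Repeatedly choose one of the two coins at random and flip it, stopping at the first head. In this Bernoulli race [28], the $\beta$ coin wins with probability $z=\beta/(\alpha+\beta)<9/10$, after $2/(\alpha+\beta)$ flips on average.

Huber's factory turns a bounded expected number of races into a coin of bias $20z/19\le18/19$. Draw $k\ge1$ with probability $\frac1{20}(\frac{19}{20})^{k-1}$, and require $k$ heads from that coin. The probability of success is
$$\frac1{19}\sum_{k\ge1}z^k=\frac\beta{19\alpha},$$
and the expected number of passes is $O(1/\alpha)$.

The sampler repeats the following round, with fresh randomness, until it produces an output.

1. Run a pass and call its total weight $b$.
2. Run another pass, obtaining $(\Gamma,W)$. Continue with probability $W/(W+b)$, and otherwise end the round.
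3. Output $\Gamma$ with probability $\beta/(19\alpha)$.

Given $b$, Lemma 1 shows that the round reaches step 3 with a particular path $\Gamma$ with probability
$$ZQ_\Gamma\,\mathbb E\frac1{W_\Gamma+b}=\frac Zb\,Q_\Gamma\,\alpha.$$
It therefore outputs that path with probability $Q_\Gamma Z\beta/(19b)$. The factor multiplying $Q_\Gamma$ is independent of $\Gamma$, so the output law is exactly $Q$.

Averaging over $b$ and using Jensen's inequality, a round succeeds with probability
$$\frac Z{19}\,\mathbb E\frac1{W+b}\ge\frac1{38}.$$
Given $b$, the expected number of passes in a round is
$$2+\sum_\Gamma\frac ZbQ_\Gamma\,\alpha\cdot O(1/\alpha)=2+O(Z/b).$$
Its average over $b$ is bounded by Lemma 2. The rounds are independent and identically distributed, so Wald's identity completes the proof. ∎

The bounds on the expected cost of a pass used below are uniform in $\Gamma$. Whether a pass is run depends only on earlier outcomes. The expected cost of an exact sample is therefore at most a constant times these bounds.

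## III. Results

### III.1 Markovian dynamics

The three-state example of Ref. [4] shows the difficulty with selection from a pool. There the average number of nearest-neighbor transitions per step is raised from 0.0894 to 0.13. A reweighted average cannot exceed the largest value in the pool. By the large deviation bound for finite irreducible Markov chains [29], a trajectory of the original chain reaches 0.13 with probability $e^{-\Omega(T)}$. The pool must thus have size $e^{\Omega(T)}$ for the equation that determines the multiplier to have a solution with constant probability.

For our algorithm, take $\ell=r=1$ in direct mode and let the counter store the last state. Then $\tau_1=0$ and $K=n=1$. Merging does not change $Y$, so $W=Z$ always. By Lemma 1, a single pass is exact, at cost $O(T)$. We thus recover dynamic programming in the Markov case.

The exact constrained transition probability is $p(x|u)\,g\,V(ux)/V(u)$. The factor $V(ux)$ generally depends on $x$, so normalizing the locally reweighted rows, as in the appendix of Ref. [4], is only an approximation.

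### III.2 Networks with exponentially fading memory

We now turn to non-Markovian networks. Define
$$\theta=\frac{\ln N}{\ln(N/\rho^2)},\qquad \theta_1=\frac{\ln N}{\ln(N/\rho)},$$
so that $0<\theta<\theta_1<1$. We allow a batch of $S$ trajectories, since they can share one table.

**Theorem 1.** Fix $N\ge2$, $C>0$ and $0<\rho<1$, and consider networks with profile $v_k=C\rho^k$. Let $1\le S\le T^{2\theta/(1-\theta)}$. All implied constants depend only on $N$, $C$ and $\rho$.

**(a)** For every constraint of the form (2), one can generate $S$ independent exact samples from $Q$ with
$$O\big(M(ST^2)^\theta\big) \tag{14}$$
expected evaluations. These take $O(M(ST^2)^\theta\ln T)$ expected cell updates. The remaining expected work is $O(MST^{1+\theta_1}\ln(MT))$.

**(b)** For all sufficiently large $T$, there is a constraint with $M=2$ for which the following holds. Suppose that an algorithm's output is within total variation distance $1/4$ of $S$ independent samples from $Q$, for every network with this profile. Then it makes $\Omega((ST^2)^\theta)$ expected evaluations on some such network.

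*Proof of (a).* Use table mode with
$$\ell=0,\qquad r=\left\lceil\frac{\ln T}{\ln(N/\rho)}\right\rceil,\qquad
R=\left\lceil\frac{\ln(ST^2)}{\ln(N/\rho^2)}\right\rceil,$$
and put $B=(ST^2)^\theta$. Then $K\le e^{C/(1-\rho)}$ and $\eta=O(\rho^R)$. The choice of $R$ gives
$$N^R\le NB,\qquad ST^2\rho^{2R}\le B.$$

The table costs $O(B)$ evaluations. An ordinary or guided pass makes at most $T(Mm+\eta)$ probes on average. By Lemma 3, the expected number of probes for all $S$ samples is
$$O(MST^2\eta^2+ST\eta)=O(MB+\sqrt{SB}).$$
The assumed range of $S$ is equivalent to $S\le B$, which proves Eq. (14).

A probe takes at most $2J+1$ cell updates, and $\mathbb EJ\le R+\rho/(1-\rho)=O(\ln T)$. This gives the bound on updates.

Finally, $N^r$ and $T\tau_r$ are both $O(T^{\theta_1})$, and $m=O(T^{2\theta-1})=O(T^{\theta_1})$. By Eq. (9), there are $O(MT^{\theta_1})$ particles at each time. Storing paths with parent pointers, sorting particles into groups and drawing by binary search gives the stated remaining work. ∎

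Part (b) is proved in Appendix A. The two parts show that, for any fixed $M\ge2$, the optimal number of evaluations for one trajectory is $\Theta(T^{2\theta})$. Requiring exact samples does not change this order.

Comparison with Eq. (6) gives
$$\frac1{2\theta}=\frac12+\frac1{\theta_0}. \tag{15}$$
The optimal exponent is therefore strictly smaller than both the exponent 2 of guided samplers and the exponent $\theta_0$ of Markov truncation. For $N=32$ and $\rho=1/2$ it is $10/7$, compared with 2 and 5. The total work is also subquadratic. There is no conflict with the lower bound of Ref. [16], which does not assume fading memory.

#### III.2.1 Equilibrium and dynamical constraints

Each type of constraint considered in Ref. [4] has the form (2).

- Equal average populations of left- and right-handed helices involve a sum of single-frame terms, so $M=1$.
- The number of nearest-neighbor transitions requires the previous bin, so $M=N$.
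- The squared deviation of a photon number from a prescribed decay curve is a sum of time-dependent single-frame terms, so $M=1$.
- A function of the population ratio in an individual trajectory requires the number of left-handed frames, so $M\le T+1$. This includes demanding exactly equal populations in every trajectory.

For a network with the profile of Theorem 1, the first three take $O(T^{2\theta})$ evaluations per trajectory and the last takes $O(T^{1+2\theta})$. These bounds are uniform in the multipliers and in how rare the constrained paths are.

#### III.2.2 Determining the multiplier

Uniformity in the constraint also lets us solve for a multiplier with a guarantee. Let $s(\Gamma)\in[0,1]$, and suppose that $e^{-\lambda s}$ has the form (2). Suppose that the desired average $\bar s$ is attained at some $|\lambda^*|\le\Lambda$. Fix a tolerance $0<\epsilon\le\Lambda/2$ and a failure probability $\delta$.

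Bisect $[-\Lambda,\Lambda]$ for at most $I=\lceil\log_2(\Lambda/\epsilon)\rceil$ rounds. At each midpoint, estimate $\langle s\rangle_\lambda$ from $\lceil2\epsilon^{-2}\ln(2I/\delta)\rceil$ exact samples. By Hoeffding's inequality, all estimates are accurate to $\epsilon/2$ with probability at least $1-\delta$.

If an estimate is within $\epsilon/2$ of $\bar s$, stop. Otherwise it identifies the half containing $\lambda^*$, because
$$\frac{d\langle s\rangle_\lambda}{d\lambda}=-\operatorname{Var}_\lambda s\in[-1/4,0].$$
After $I$ rounds the interval has length at most $2\epsilon$, and any point in it will do. In either case, the resulting MaxCal ensemble has an average within $\epsilon$ of $\bar s$. The multiplier range enters the cost only through logarithms.

### III.3 Networks with long memory

Direct mode also applies when memory decays slowly, and it gives a sharp criterion for polynomial cost.

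**Theorem 2.** Consider any memory profile.

**(a)** For every $\ell\ge0$ and every constraint of the form (2), an exact sample from $Q$ takes
$$O(MN^\ell e^{\tau_\ell}T^2)$$
expected evaluations and cell updates, with a universal implied constant.

**(b)** Let $d=\lfloor\tau_0/(v_0+\ln N)\rfloor$. There is a constraint with $M=1$ for which any sampler accurate to total variation distance $1/4$ on all networks with this profile needs at least $(N^d-8)/64$ expected evaluations on some such network.

Consequently, for fixed $N$ and a fixed profile, all constraints can be sampled with a number of evaluations polynomial in $M$ and $T$ if and only if
$$\sum_{k<T}v_k=O(\ln T). \tag{16}$$

*Proof.* For (a), use direct mode with $r=\ell$. Then $n\le2KT$, and Eq. (9) gives $O(MN^\ell KT)$ particles at each time. Each needs one update of its parent's stored hidden state. Lemma 3 gives the result. Part (b) is proved in Appendix B.

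If Eq. (16) holds, part (a) with $\ell=0$ is polynomial. If it fails, $d/\ln T$ is unbounded, and part (b) excludes every polynomial bound. ∎

Thus memory decaying as $1/k$ permits exact sampling at polynomial cost. Memory decaying as $k^{-a}$ with $a<1$ does not, in the worst case, permit even approximate sampling at polynomial cost.

## IV. Conclusion

We have shown that the constrained path ensemble sought by ps-LSTM can be sampled exactly from the original network. For exponentially fading memory, the optimal number of evaluations is $\Theta(T^{2\theta})$ for counters of fixed size $M\ge2$. The upper bound is unaffected by the strength of the constraint or by metastability of the generated dynamics. The samples can be used directly or as training data for a new network.

Several limitations remain. Exactness requires a valid memory profile, and we have not established a useful one for the particular networks trained in Ref. [4]. The factor $K$ can be large when $\rho$ is close to 1, and we have not optimized the large constants in the rejection step. The lower bounds concern worst-case constraints and algorithms that access the network only through its outputs. We also do not know whether the additional arithmetic in Theorem 1 is optimal. Within these limits, the analysis uses only Eq. (1), so its bounds on evaluations apply to any autoregressive model with such a profile.

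## Appendix A: Lower bound for exponentially fading memory

We prove Theorem 1(b). As in lower bounds for randomized integration [26], we hide many small independent perturbations in the model. We then show that a constraint turns their combined effect into an observable change of the path ensemble.

**The networks.** Let $p_0(1)=1/(2N)$, with the remaining probability shared equally among the other symbols. Set $\sigma(1)=1$ and $\sigma(x)=-1/(2N-1)$ for $x\ne1$. Then
$$\sum_xp_0(x)\sigma(x)=0,\qquad \bar\sigma:=\frac1N\sum_x\sigma(x)=\frac1{2N-1}.$$

We will choose an integer $R$ with $R\to\infty$ and $R=O(\ln T)$. Put $H=N^R$ and $\gamma=\frac14\min(C,1)\rho^R$. Assign a sign $\xi(c)$ to each of the $H$ words of length $R$, and set $\xi=0$ on shorter words. Define
$$p_\xi(x|u)=p_0(x)\left[1+\gamma\,\xi(u_{[R]})\,\sigma(x)\right]. \tag{A1}$$
These probabilities are positive and normalized. The left side of Eq. (1) vanishes for $k\ge R$. For $k<R$ it is at most $\ln[(1+\gamma)/(1-\gamma)]\le3\gamma\le C\rho^k$. Every such network therefore has the required profile, and an evaluation reveals at most one sign.

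**The constraint.** The counter records whether $x_1=1$. If $x_1\ne1$, set $G=1$. If $x_1=1$, set
$$G=\omega\prod_{t=2}^T\frac1{Np_0(x_t)},$$
where $\omega>0$ will not depend on $\xi$. This is a MaxCal weight for two observables: the indicator of $x_1=1$, and that indicator times the number of visits to state 1.

Writing $c_t=x_{t-R}\ldots x_{t-1}$, we obtain
$$Q(x_1=1)=\frac1{1+e^{F_0-F(\xi)}}, \tag{A2}$$
where
$$e^{F(\xi)}=N^{-(T-1)}\sum_{x_2,\ldots,x_T}\ \prod_{t=R+1}^T\left[1+\gamma\,\xi(c_t)\sigma(x_t)\right] \tag{A3}$$
with $x_1=1$. The choice of $\omega$ lets us give $F_0$ any real value.

**The effect of one sign.** Extend $F$ to $\xi\in[-1,1]^H$. Let $\widetilde{\mathbb E}$ denote expectation under the normalized summands of Eq. (A3). Then
$$\frac{\partial F}{\partial\xi(c)}
=\gamma\sum_{t=R+1}^T\widetilde{\mathbb E}\,
\frac{\mathbf 1\{c_t=c\}\,\sigma(x_t)}{1+\gamma\,\xi(c)\sigma(x_t)}. \tag{A4}$$

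For $t\ge R+2$, the block $c_tx_t$ consists of $R+1$ free symbols, which enter at most $2R+1$ factors of Eq. (A3). Conditional on all other symbols, its law is within a factor $e^{3\gamma(2R+1)}$ of uniform. The same is then true of its marginal law.

Each such term in the sum therefore equals $[\bar\sigma+O(R\gamma)]/H$. The term $t=R+1$ is $O(N/H)$ by the same argument with $x_1$ fixed. Since $R\gamma\to0$ and $R=o(T)$,
$$\frac{\partial F}{\partial\xi(c)}=(1+o(1))\,a,\qquad a=\frac{\gamma T\bar\sigma}H,$$
uniformly in $\xi$ and $c$. For large $T$, changing one sign from $-1$ to $+1$ thus raises $F$ by an amount between $a$ and $3a$.

**Two ensembles of networks.** Let $\mu=30/\sqrt H$, which is at most $1/4$ for large $T$. In the $+$ and $-$ ensembles, take the signs to be independent with means $+\mu$ and $-\mu$, respectively.

Couple the ensembles so that each sign increases with probability $\mu$ and otherwise stays fixed. This gives
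$$\mathbb E_+F-\mathbb E_-F\ge\mu Ha=30a\sqrt H.$$
The bounded differences form of the Efron–Stein inequality [30] gives $\operatorname{Var}_\pm F\le H(3a)^2/4$.

Choose $F_0$ midway between the two means, and put
$$\Delta=\tfrac{15}2a\sqrt H=\tfrac{15}8\min(C,1)\,\bar\sigma\,T\,(\rho^2/N)^{R/2}.$$
By Chebyshev's inequality, $\pm(F-F_0)\ge\Delta$ with probability at least $0.96$ in the respective ensemble.

Now take $R$ to be the largest integer for which $S\Delta^2\ge100$. Then $(N/\rho^2)^R=\Theta(ST^2)$, so
$$H=\Theta\big((ST^2)^\theta\big). \tag{A5}$$
In the stated range of $S$, this choice has $R\to\infty$ and $R=O(\ln T)$, as required.

**A sampler distinguishes the ensembles.** Guess $+$ if more than half of the $S$ paths begin with 1, and guess $-$ otherwise. For exact samples and $|F-F_0|\ge\Delta$, Eq. (A2) and Chebyshev's inequality bound the probability of guessing the wrong sign of $F-F_0$ by
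$$\frac1{S\sinh^2(\Delta/2)}\le\frac4{S\Delta^2}\le0.04.$$

Suppose that the sampler uses at most $E$ expected evaluations on every network. Stop it if it attempts more than $20E$. By Markov's inequality, this happens with probability at most $0.05$.

Including the allowed sampling error, the test fails with probability at most
$$0.04+0.04+0.25+0.05=0.38$$
in either ensemble. The two laws of its transcript, including its internal randomness, therefore have total variation distance at least $0.24$.

Each newly revealed sign contributes relative entropy $\mu\ln[(1+\mu)/(1-\mu)]\le3\mu^2$, and repeated signs contribute nothing. The chain rule for relative entropy, which allows adaptive queries, and Pinsker's inequality give
$$2(0.24)^2\le20E\cdot3\mu^2=54000\,E/H.$$
Hence $E=\Omega(H)$, and Eq. (A5) completes the proof. ∎

## Appendix B: Lower bound for long memory

We prove Theorem 2(b) with a hidden-word argument. Related exponential lower bounds for guided sampling appear in Ref. [15]. Here the gain from the hidden word is spread over time so that it respects the memory profile.

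The claim is trivial for $d=0$, so assume $d\ge1$. Since $\tau_0\le Tv_0$, we have $d<T$. Choose a word $y$ of length $d$ and set
$$p_y(1|u)=\tfrac12\exp\left[-v_0+v_{|u|}\mathbf 1\{u\text{ begins with }y\}\right].$$
Share the remaining probability equally among the other symbols. Let $p_0$ denote the law obtained when the indicator is zero.

For words of length at least $k$, the term containing the indicator lies in $[0,v_k]$. Thus Eq. (1) holds for $x=1$. It also holds for the other symbols, because $|d\ln(1-z)/d\ln z|\le1$ for $z\le1/2$.

Take $g_t(x)=1/p_0(x)$ for $t\le d$ and $g_t(x)=\mathbf 1\{x=1\}$ for $t>d$. All $N^d$ allowed paths have equal weight, except that the path beginning with $y$ has an additional factor $e^{\tau_d}$. Since
$$\tau_d\ge\tau_0-dv_0\ge d\ln N,$$
that path has probability at least $1/2$ under $Q$.

An accurate sampler must therefore output it with probability at least $1/4$. If the sampler uses at most $E$ expected evaluations, Markov's inequality shows that it succeeds within $8E$ evaluations with probability at least $1/8$.

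Now choose $y$ uniformly. Every answer equals $p_0$ until the sampler evaluates a word beginning with $y$. Its evaluations and its output thus amount to at most $8E+1$ guesses of $y$. It follows that $(8E+1)/N^d\ge1/8$, which is the stated bound. ∎
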